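# Parameterized Analysis of All First-Order Communication Primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconfigurable broadcast networks (RBN) are one of many models in which anonymous finite-state agents interact through a fixed communication primitive. The complexity of parameterized verification has so far been determined model by model. We determine it for every model obtained by adding first-order definable primitives to RBN with a leader. Reachability between cubes is always PSPACE-complete, Ackermann-complete or undecidable. Coverability is always PSPACE-complete, EXPSPACE-complete, Ackermann-complete or undecidable. A finite test on the primitives tells which case holds.

We give two applications. First, almost-sure coverability is decidable in exactly the same models as cube-reachability. Second, there is a gap in computational power: these models compute only Presburger predicates, and every other model computes exactly the predicates in NL.

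## 1 Introduction

A reconfigurable broadcast network (RBN) [9] consists of arbitrarily many anonymous finite-state agents, whose messages reach an arbitrary subset of the other agents. Balasubramanian, Guillou and Weil-Kennedy [3] analysed these networks through *cubes*, the sets of configurations obtained by bounding the number of agents in each state from below and above. They studied reachability between cubes, the shape of reachability sets, almost-sure coverability, and the predicates that RBN compute. (The proof of their exponential bound on reachability sets contains a mistake [4]. We do not use that bound.)

The answers to such questions depend sharply on how agents communicate. Rendez-vous with a leader gives Petri nets, where coverability is EXPSPACE-complete [16, 22, 23]. Non-blocking rendez-vous has the same complexity for coverability, but makes reachability undecidable [17]. Reliable broadcast makes coverability Ackermann-complete [13, 15, 24], and guards that test for absence make it undecidable [11]. Esparza's survey [12] describes this landscape. It leaves open whether these are the only possibilities, and which property of a primitive decides where it falls.

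We answer both questions for all *first-order* primitives. Such a primitive hands out roles to the agents that listen to it, subject to an arbitrary first-order condition such as "exactly one agent receives the message, unless nobody listens". Our main result, the Classification Theorem, gives the exact complexity of cube-reachability and cube-coverability for every finite set of these primitives, used together with unreliable communication with a leader. Exactly seven pairs of complexities occur. Five are those of the models above. In the other two, coverability is in PSPACE although reachability is Ackermann-complete or undecidable. We also identify the models in which reachability sets of cubes are finite unions of cubes: they are precisely those with cube-reachability in PSPACE.

Earlier general results give sufficient conditions for decidability. Examples are the copycat systems of Waldburger [25], the precise counter abstractions of Eichler, Jacobs and Weil-Kennedy [10], and the global synchronization protocols of Jaber et al. [18]. Aminof, Rubin and Zuleger [1] compare a fixed list of primitives. The closest complete classification is that of Blondin and Raskin [6] for affine counter systems, where updates are deterministic and exact increments and decrements are always available.

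Our primitives are nondeterministic and need not be monotone, and this moves the frontier. Some models have decidable coverability although they are not monotone, even modulo a constant. Two models with coverability in EXPSPACE can have an undecidable union. The main new ingredient is a description of the groups of agents that can join a run unnoticed, together with a gadget that detects all other small groups.

Three conventions delimit the result. The leader takes part in every step. Our lower bounds use the initial cube to place single agents in designated states. Primitives that compare two unbounded counts, such as majority quorums, are not first-order and are not covered.

Section 2 defines the models and the conditions that classify them. Section 3 proves the properties of runs behind the upper bounds, and Section 4 builds the gadgets behind the lower bounds. Section 5 proves the Classification Theorem. Sections 6 and 7 contain the applications.

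## 2 Preliminaries

### 2.1 Multisets, Cubes and Counting Sets

A *multiset* on a finite set $X$ is a map $C\colon X\to\mathbb N\cup\{\omega\}$, where $\omega$ stands for countably infinitely many. Its size $|C|$ is the sum of its entries. We write $q$ for the multiset with the single element $q$. For $S\subseteq X$, we write $\omega S$ for the multiset that is $\omega$ on $S$ and $0$ elsewhere.

As in [3], a *cube* $\mathcal C$ is given by bounds $L\le C\le U$, where entries of $U$ may be infinite. Its *norm* $\|\mathcal C\|$ is the larger of $|L|$ and the sum of the finite entries of $U$. A *counting set* is a finite union of cubes.

A set has *threshold* $t$ if membership of $C$ depends only on the truncation $\min(C,t)$. The counting sets are exactly the sets that have a threshold. They are also exactly the sets definable in first-order logic with equality and one unary predicate per element of $X$.

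### 2.2 Primitives and Networks

**Definition 1.** A *primitive* consists of a finite set of *ports*, a finite set of *roles*, and a counting set $\Phi$ of multisets of roles. Each role belongs to one port. Each port $\tau$ has one *idle* role $\bot_\tau$, and its other roles are *active*.

We denote a primitive by its set $\Phi$.

**Example 1.** Take one port with one active role. Let $a$ and $i$ be the numbers of active and idle agents.

| Primitive | Condition | Meaning |
|---|---|---|
| $\mathsf{some}$ | $a\ge1$ | unreliable communication |
| $\mathsf{one}$ | $a=1$ | rendez-vous |
| $\mathsf{try}$ | $a=1$ or $a=i=0$ | non-blocking rendez-vous |
| $\mathsf{all}$ | $i=0$ | reliable broadcast |
| $\mathsf{none}$ | $a=i=0$ | absence guard |

A *model* is a finite set of primitives that contains $\mathsf{some}$. Throughout the paper we fix a model $\Pi$ and a common threshold $K\ge1$ for its primitives. We let $c$ be $K$ times the largest number of roles of a primitive in $\Pi$.

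**Definition 2.** A *network* over $\Pi$ has a finite set $\Lambda$ of leader states, a finite set $Q$ of agent states, and finitely many *rules* $(\ell,\Phi,\lambda,\mu,\ell')$. Here $\ell,\ell'\in\Lambda$, $\Phi\in\Pi$, and $\lambda$ is a partial map from $Q$ to the ports of $\Phi$. For each role $e$ of $\lambda(q)$, the set $\mu(q,e)\subseteq Q$ is nonempty, and it equals $\{q\}$ if $e$ is idle.

A *configuration* is a pair $(\ell,C)$ with $C$ a multiset on $Q$. In a *step* by the rule above, the leader moves from $\ell$ to $\ell'$. An agent in a state $q\in\operatorname{dom}\lambda$ *listens* at the port $\lambda(q)$. It receives a role $e$ of that port and moves to a state in $\mu(q,e)$. The multiset of roles handed out must belong to $\Phi$. Agents that do not listen stay where they are.

A *run* is a sequence of steps. We name the agents, so that each can be followed along a run. Infinite populations serve only as a proof device. The decision problems, and the sets $\mathit{pre}^*$ and $\mathit{post}^*$ of predecessors and successors, concern finite configurations.

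**Example 2.** An RBN is a network with one leader state and one rule per broadcast transition. There are three ports, for the states that can send, receive, or do both. The condition is that at least one agent sends. A step with several senders amounts to several RBN steps, of which all but the first reach nobody, so the reachability relation is unchanged. The primitive $\mathsf{some}$ is the special case in which only the leader hears the message.

Rendez-vous and reliable broadcast between agents use the same ports, with exactly one sender and a condition from Example 1 on the receivers. The shared-memory systems of [7] are networks over $\{\mathsf{some}\}$ whose leader is the register.

A cube of configurations is a leader state together with a cube on $Q$. *Cube-reachability* asks, given a network and two cubes, whether some configuration of the first reaches the second. *Cube-coverability* is the case where the second cube is $\{(\ell',C):C\ge T\}$ for a finite multiset $T$. Numbers are written in binary.

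We use three groups of known results. A VASS is a finite automaton with counters over $\mathbb N$ that it can increment and decrement.

- **(F1)** Reachability between two control states of a VASS, with all counters zero at both ends, is Ackermann-complete [8, 20, 21]. Reachability of a control state is EXPSPACE-hard [22]. It is Ackermann-hard if counters can be reset [24], and undecidable if they can be tested for zero.
- **(F2)** Let $z_0,z_1,\dots\in\mathbb N^d$, where the entries of $z_i$ are bounded by a fixed polynomial in $i+n$. If there are no $i<j$ with $z_i\le z_j$, the length of the sequence is at most Ackermannian in $d+n$ [15].
- **(F3)** If a VASS configuration cannot reach another, then some Presburger set closed under steps contains the first and not the second [19].

### 2.3 Five Conditions on a Model

A *site* $(x,\tau)$ consists of an element $x$ of some $\Phi\in\Pi$ and a port $\tau$ of $\Phi$. A role $e$ of $\tau$ is *used* at the site if $x(e)\ge1$. An *extension* of the site is a multiset $y$ on the roles of $\tau$ with $x+y\in\Phi$. It describes how further agents can listen at $\tau$ without changing anyone else's role.

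**Definition 3.** The model is

- *copycat* if $\omega\cdot e$ is an extension of every site at which $e$ is used;
- *passive* if $\omega\cdot\bot_\tau$ is an extension of every site $(x,\tau)$.

For coverability, additional agents may scatter, as long as they never obstruct a later step. Call an integer $s\ge1$ *solid* if every site has an extension of the form $s\cdot e$. Call an entry *safe* if it is $\omega$ or a sum of solid numbers, where $0$ is the empty sum. A multiset is safe if all its entries are. Sums of safe multisets are safe.

**Definition 4.** The model is

- *open* if every site has a safe extension with an entry $\omega$;
- *weakly copycat* if every site at which $e$ is used has a safe extension $y$ with $y(e)=\omega$;
- *weakly passive* if every site $(x,\tau)$ has a safe extension $y$ with $y(\bot_\tau)=\omega$.

An entry of at least $K$ can always be replaced by $\omega$, so all five conditions are finite checks. Copycat implies weakly copycat. Passive implies weakly passive, which implies open.

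**Remark 1.** If some number $s$ is solid, the model is open. Indeed, extend a site by $s$ agents repeatedly until one role has gained at least $K$ agents, and replace that entry by $\omega$.

## 3 Properties of runs

In this section we fix a network over $\Pi$.

### 3.1 Symbolic graph

We adapt the symbolic graph of [9, 3]. Its nodes are triples $(\ell,v,S)$, where $v$ is a finite multiset on $Q$ and $S\subseteq Q$. There is an edge from $(\ell,v,S)$ to $(\ell',v',S')$ if some step with finitely many agents takes the leader from $\ell$ to $\ell'$, and its agents can be divided into two classes:

- the *tracked* agents, which go from $v$ to $v'$;
- the *untracked* agents, which occupy exactly the states $S$ before the step and exactly the states $S'$ after it.

A run with finitely many agents gives a path in this graph, for any choice of the tracked agents. The size of $v$ is constant along a path.

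### 3.2 Five properties

#### First property: Pruning.

**Lemma 1.** Every run of length $n$ has a set of at most $cn$ *essential* agents such that deleting any set of other agents leaves a run.

*Proof.* For each step and each role, declare $K$ agents with that role essential, or all of them if there are fewer. Deleting other agents does not change the truncation at $K$ of any multiset of roles. ∎

Hence a run between two cubes with infinitely many agents yields one with finitely many. It suffices to keep the essential agents and enough others to meet the lower bounds of both cubes.

#### Second property: Padding.

A *group* is a set of agents in a common state whose size is solid or $\omega$. A *spectator* of a run is an agent that never takes an active role.

**Lemma 2.** Let $\Pi$ be open. Finitely many groups can be added to any run so that the original agents behave as before, and the new agents again form finitely many groups at the end. If $\Pi$ is weakly passive, each added infinite group can be made to contain infinitely many spectators.

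*Proof.* It suffices to add one group to one step. If its state does not listen, the group stays. Otherwise its port and the current multiset of roles form a site. A finite group takes an extension $s\cdot e$ and moves as a whole. An infinite group takes a safe extension with an entry $\omega$, and agents with the same role move to the same state. Every safe entry divides into finitely many groups. In the weakly passive case, choose the extension with infinitely many idle agents. ∎

#### Third property: Realization.

**Lemma 3.** Suppose the symbolic graph has a path of length $n$ from $(\ell,v,S)$ to $(\ell',v',S')$.

1. If $\Pi$ is copycat, there is a run of length $n$ from $(\ell,v+\omega S)$ to $(\ell',v'+\omega S')$.
2. If $\Pi$ is open and weakly copycat, there is a run from $(\ell,v+\omega S)$ to some $(\ell',C)$ with $C\ge v'+\omega S'$.

*Proof.* For 1, take a step witnessing each edge and add infinitely many copies of every untracked agent, one agent after the other. The copycat condition keeps the step valid. The resulting steps have matching endpoints.

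For 2, again add infinitely many agents next to each untracked agent of the witness. If that agent does not listen, they stay. If it has role $e$, give them a safe extension $y$ with $y(e)=\omega$, and let those with role $e$ follow it. The others form finitely many groups. An edge from $(\ell_1,v_1,S_1)$ to $(\ell_2,v_2,S_2)$ thus gives a step from $v_1+\omega S_1$ to $v_2+\omega S_2$ plus finitely many groups. Lemma 2 carries these groups through the later steps. ∎

#### Fourth property: Short covering runs.

Fix a target $(\ell',T)$. A run is *covering* if it ends in some $(\ell',C)$ with $C\ge T$.

**Lemma 4.** Suppose a finite configuration has a covering run.

1. If $\Pi$ is weakly passive, it has one of doubly exponential length.
2. If $\Pi$ is open, it has one of Ackermannian length. Moreover, the set of configurations with a covering run has a computable threshold.

Both bounds depend only on the network and the target.

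*Proof.* For 1, we use Rackoff's induction [23]. A *$W$-run* is a run in which every state of $W\subseteq Q$ holds infinitely many spectators. Two $W$-runs with matching endpoints can be concatenated into a $W$-run, by identifying infinitely many of their spectators in each state of $W$. Put
$$n_0=|\Lambda|,\qquad b_i=cn_i+|T|,\qquad n_{i+1}=|\Lambda|\,b_i^{|Q|}+n_i .$$
We claim that if $|Q\setminus W|=i$, a shortest covering $W$-run from any configuration has length at most $n_i$. Such a run repeats no configuration, which settles the case $i=0$.

Let $|Q\setminus W|=i+1$. If all entries outside $W$ stay below $b_i$, the length is at most $|\Lambda|b_i^{|Q|}$. Otherwise, within that many steps the run reaches some $(\ell,D)$ with $D(q)\ge b_i$ and $q\notin W$.

Apply Lemma 2 to the rest of the run. This gives a covering $(W\cup\{q\})$-run from $(\ell,D+\omega\{q\})$, and by induction there is one of length at most $n_i$. In it, mark the essential agents and $|T|$ agents that cover the target. At most $b_i$ agents are marked. Delete unmarked agents that start in $q$ so that $D(q)$ remain. The result is a covering $W$-run from $(\ell,D)$ of length at most $n_i$. This proves the claim, and $W=\emptyset$ gives 1.

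For 2, put $t_i=ci+|T|$. We first observe:

> $(*)$ Suppose $(\ell,C)$ has a covering run of length $i$, and $C'(q)\ge t_i$ wherever $C'(q)\ne C(q)$. Then $(\ell,C')$ has a covering run of length $i$.

To see this, add infinitely many agents to the states where $C$ and $C'$ differ, using Lemma 2. Then prune down to $C'$ as above.

Now take a shortest covering run from a finite configuration. Let $D_i$ be its configuration $i$ steps before the end. If $i<j$ and $D_i,D_j$ have the same leader state, then $(*)$ and minimality give a state $q$ with
$$D_j(q)\ne D_i(q)\quad\text{and}\quad D_j(q)<t_i. \tag{1}$$

A *flat* is a set of configurations obtained by fixing the leader state and some entries. Its *dimension* is the number of free entries. We construct lists $\mathcal F_i$ of flats whose union contains every $D_j$ with $j\ge i$. The list $\mathcal F_0$ consists of the $|\Lambda|$ flats of dimension $|Q|$. To obtain $\mathcal F_{i+1}$, remove one flat $F$ containing $D_i$, and add all flats obtained from $F$ by fixing one free entry to a value below $t_i$. If $j>i$ and $D_j\in F$, the state $q$ in (1) is free in $F$. So $D_j$ lies in one of the new flats.

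Let $z_i\in\mathbb N^{|Q|+1}$ count the flats of each dimension in $\mathcal F_i$, highest dimension first. These vectors decrease lexicographically, and their entries are at most $|\Lambda|+i|Q|t_i$. By (F2), the length of the run has an Ackermannian bound $N$. By $(*)$, the set of configurations with a covering run has threshold $t_N$. ∎

#### Fifth property: Simulation by a VASS.

**Lemma 5.** If $\Pi$ is passive, cube-reachability reduces in exponential time to VASS reachability.

*Proof.* The VASS has two counters $q$ and $\hat q$ for each state $q$, whose sum represents $C(q)$. Its control stores the leader state and $C$ modulo $K$. It simulates a rule in three phases.

1. It moves any number of tokens from each $\hat q$ to $q$.
2. It repeatedly chooses a listening state $q$, a role $e$ of $\lambda(q)$ and a state $p\in\mu(q,e)$, and moves a token from $q$ to $\hat p$. The control records the chosen roles, truncated at $K$, and the numbers of tokens taken from and given to each state, modulo $K$.
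3. It verifies that the chosen roles form an element of $\Phi$, and that the number taken from each listening state $q$ is congruent to $C(q)$. It then updates the leader state and the residues.

No token is chosen twice in phase 2. In each listening state, the number of agents not chosen is a multiple of $K$. By passivity these agents can all be idle, so every simulated step is a step of the network. Conversely, any step is simulated by emptying all $\hat q$ and then choosing all listeners. An initial phase generates a member of the first cube, and a final phase removes a member of the second. ∎

## 4 Simulating counters

We now show that the failure of each condition yields an operation on counters.

A *macro* is a sequence of rules chained through fresh leader states. It *completes* when the leader reaches its end. Every occurrence of a macro has its own private states. Some of these hold *helpers*, which are single agents placed by the initial cube. The other private states start empty, and only these are meant when we say that private states are empty.

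We write $\mathsf{some}(p\to p')$ for the rule that moves at least one agent from $p$ to $p'$. Applied to a dummy helper with $p=p'$, it lets the leader change state freely.

### 4.1 Probes

Let $x$ be a finite multiset of roles of $\Phi$, let $\tau$ be a port of $\Phi$, and let $s$ be a state. For each active role $f$ of $\tau$, let $s_f$ be a private state, and put $s_{\bot_\tau}=s$. The macro $\mathsf{probe}(x,\tau;s)$ has exactly the following effect:

> It chooses a multiset $y$ on the roles of $\tau$ with $|y|=C(s)$ and $x+y\in\Phi$. For each $f$, it sends $y(f)$ of the agents in $s$ to $s_f$.

It uses one helper for each of the $|x|$ occurrences of a role in $x$. Each helper expects that role and has three states, *ready*, *hit* and *dead*.

The first rule uses $\Phi$. The state $s$ listens at $\tau$, and each ready helper listens at the port of its expected role. A helper given an active role moves to *hit* if it expected this role, and to *dead* otherwise. The leader then polls the helpers in turn. It uses $\mathsf{some}(\mathit{hit}\to\mathit{ready})$ if the expected role is active, and $\mathsf{some}(\mathit{ready}\to\mathit{ready})$ if it is idle. The macro completes exactly when all helpers received their expected roles, and they are then ready again.

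### 4.2 Operations that leave evidence of errors

An execution of a macro $\mathsf{move}(p\to p')$ is *faithful* if it moves exactly one agent from $p$ to $p'$ and changes nothing else. An execution of $\mathsf{check}(q)$ is faithful if $q$ is empty and nothing changes.

**Lemma 6.** There is a macro $\mathsf{move}$ if $\Pi$ is not copycat, and a macro $\mathsf{check}$ if $\Pi$ is not passive. Each has private *alarm* states and the following properties.

1. If the private states are empty, a faithful execution exists whenever $p$ is nonempty, respectively $q$ is empty.
2. From the first unfaithful completed execution on, every completed execution ends with a nonempty alarm state.

*Proof.* If $\Pi$ is not passive, there is a site $(x,\tau)$ with $x$ finite for which only finitely many $j$ satisfy $x+j\bot_\tau\in\Phi$. Using the largest such $j$, we may assume that $x+j\bot_\tau\notin\Phi$ for all $j\ge1$. Let $\mathsf{check}(q)$ be $\mathsf{probe}(x,\tau;q)$. Its alarm states are the $q_f$ with $f$ active. If $q$ is nonempty, some agent enters an alarm state and stays there.

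If $\Pi$ is not copycat, we likewise find a finite $x\in\Phi$ and a role $e$ of a port $\tau$ with $x(e)\ge1$ and $x+je\notin\Phi$ for all $j\ge1$. With a private state $s$, let $\mathsf{move}(p\to p')$ be
$$\mathsf{some}(p\to s);\quad\mathsf{probe}(x-e,\tau;s);\quad\mathsf{some}(s_e\to p').$$
The alarm states are the $s_f$ with $f\ne e$. Property 1 is clear.

Suppose the private states are empty before an execution and the alarm states are empty after it. Then all agents in $s$ received the role $e$. By the choice of $x$ there was exactly one, so the execution is faithful.

It remains to see that alarms persist. No agent leaves an alarm state $s_f$ with $f$ active. If $s$ itself is a nonempty alarm state, it holds at least two agents at the next probe. They cannot all receive $e$, so an alarm state is nonempty afterwards. ∎

### 4.3 Operations for coverability

A coverability target cannot require alarm states to be empty. In their place we use a gadget that detects small unsafe numbers of agents.

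**Lemma 7.** There is a macro $\mathsf{sieve}(q)$ with the following properties, when started with empty private states. If $q$ is empty, it can complete, and it changes nothing. If it completes, the initial number of agents in $q$ is safe or at least $K$.

*Proof.* List the finitely many sites $(x,\tau)$ in which all entries of $x$ are at most $K$. The macro makes $K$ passes through this list. It works on a family of states, initially $\{q\}$. To process a site, it runs $\mathsf{probe}(x,\tau;s)$ for each $s$ in the current family, and then adds the fresh states $s_f$ to the family. If $q$ is empty, every probe can complete with $y=0$.

Suppose the macro completes on fewer than $K$ agents. Their partition by state can only become finer, and it does so fewer than $K$ times. So during some pass no part is split. A part of size $m$ then shows that every listed site has an extension $m\cdot e$. Every site truncates to a listed one, so $m$ is solid. The total is therefore a sum of solid numbers. ∎

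**Lemma 8.**

1. If $\Pi$ is not open, there is a macro $\mathsf{zero}(q)$ that can complete exactly when $q$ is empty, and changes nothing.
2. If $\Pi$ is not weakly passive, there is a macro $\mathsf{reset}(q)$ that can always complete. Each completed execution moves all agents of $q$ to private states.
3. If $\Pi$ is not weakly copycat, there is a macro $\mathsf{take}(p\to p')$. Each completed execution removes at least one agent from $p$ and adds exactly one to $p'$. With $p$ nonempty and the private states empty, it can move one agent and change nothing else.

*Proof.* In each case we show that the sieves are only ever applied to empty states in a completed execution. By induction, the sieved private states and the private states of the sieves are then empty whenever an execution starts.

For 1, no number is solid, by Remark 1. Take a site $(x,\tau)$, with $x$ finite, that has no safe extension with an entry $\omega$. Run $\mathsf{probe}(x,\tau;q)$ and then sieve every $q_f$, including $q$ itself. If this completes, each entry of the chosen $y$ is $0$ or at least $K$. Replacing the nonzero entries by $\omega$ gives a safe extension, so $y=0$.

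For 2 and 3, let $e$ be a role of a port $\tau$. Call $x\in\Phi$ *blocked at $e$* if $(x,\tau)$ has no safe extension $y$ with $y(e)=\omega$. In case 2 some $x$ is blocked at $e=\bot_\tau$. In case 3 some $x$ is blocked at a role $e$ with $x(e)\ge1$. Among these $x$ with entries at most $K$, choose a maximal one. Call a role $f$ *full* if $x(f)=K$. The role $e$ is not full, since otherwise $\omega\cdot e$ would be a safe extension.

> **Claim.** Let $y$ be an extension of $(x,\tau)$ in which $y(f)$ is safe or at least $K$ for every non-full role $f\ne e$. Then $y$ vanishes on all non-full roles, including $e$.

To prove the claim, set the entries of $y$ at full roles to $0$, and replace entries of at least $K$ by $\omega$. Then $y$ is still an extension, and all its entries other than $y(e)$ are safe. Put $x'=\min(x+y,K)$. If $z$ were a safe extension of $(x',\tau)$ with $z(e)=\omega$, then $y+z$ would be such an extension of $(x,\tau)$. So $x'$ is blocked at $e$. Maximality gives $x'=x$, which proves the claim.

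The macro $\mathsf{reset}(q)$ may first use $\mathsf{some}$ to move agents from $q$ to a private sink. It then runs $\mathsf{probe}(x,\tau;q)$ and sieves $q_f$ for every active non-full $f$. It can always complete, by emptying $q$ at the start. If it completes, the claim shows that no agent stayed in $q$ and that the sieved states were empty.

The macro $\mathsf{take}(p\to p')$ is
$$\mathsf{some}(p\to s);\quad\mathsf{probe}(x-e,\tau;s);\quad\mathsf{some}(s_e\to p'),$$
followed by a sieve on $s_f$ for every non-full $f\ne e$. Assume inductively that $s_e$ is empty at the start. If the macro completes, some agent received the role $e$. The roles of the other agents of $s$ form an extension $y$ of $(x,\tau)$ to which the claim applies. So exactly one agent received $e$. It moves to $p'$, which leaves $s_e$ empty, and the sieved states were empty. Finally, a single agent in $s$ can always be given the role $e$. ∎

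## 5 The Classification Theorem

We begin with the shape of reachability sets.

**Theorem 1 (Closure).** If $\Pi$ is copycat, then for every network and every cube $\mathcal C$, the sets $\mathit{pre}^*(\mathcal C)$ and $\mathit{post}^*(\mathcal C)$ have a doubly exponential threshold. If $\Pi$ is not copycat, there are a network and a cube $\mathcal C$ for which $\mathit{post}^*(\mathcal C)$ is not a counting set.

*Proof.* Let $\Pi$ be copycat. Put $t_0=\|\mathcal C\|+1$ and
$$n_i=|\Lambda|\,2^{|Q|}\big((|Q|+1)t_i\big)^{|Q|},\qquad t_{i+1}=cn_i+t_i .$$
Suppose $(\ell,C)$ reaches $\mathcal C$. For some $i\le|Q|$, no entry of $C$ lies in $[t_i,t_{i+1})$. Let $W$ be the set of states where $C$ is at least $t_{i+1}$.

Track the agents that start outside $W$, and those that end in a state with a finite upper bound in $\mathcal C$. There are fewer than $(|Q|+1)t_i$ of them, and every state of $W$ holds an untracked agent. The resulting symbolic path can be shortened to length at most $n_i$. Lemma 3 gives a run of that length from $(\ell,C+\omega W)$ into $\mathcal C$.

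At most $t_{i+1}$ of its agents are essential or needed for the lower bounds of $\mathcal C$. By pruning, $(\ell,C')$ reaches $\mathcal C$ whenever $C'$ equals $C$ outside $W$ and is at least $t_{i+1}$ on $W$. So $t_{|Q|+1}$ is a threshold for $\mathit{pre}^*(\mathcal C)$. For $\mathit{post}^*$, exchange the two ends of the run.

If $\Pi$ is not copycat, start with arbitrarily many agents in $p$ and repeat $\mathsf{move}(p\to q_1);\mathsf{move}(p\to q_2)$. The reachable configurations at the head of this loop with empty alarm states have $C(q_1)=C(q_2)$, and every common value occurs. They do not form a counting set, so neither does the reachability set. ∎

**Remark 2.** Doubly exponential bounds of this kind are known for shared-memory systems and for systems in which single agents can be duplicated [7, 25, 26]. The first half of the proof follows the same scheme.

**Theorem 2 (Classification Theorem).** Let $\Pi$ be a model. Cube-reachability over $\Pi$ is

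- PSPACE-complete if $\Pi$ is copycat;
- Ackermann-complete if $\Pi$ is passive and not copycat;
- undecidable otherwise.

Cube-coverability over $\Pi$ is PSPACE-complete if $\Pi$ is copycat, or is open and weakly copycat. In all other cases it is

- EXPSPACE-complete if $\Pi$ is weakly passive;
- Ackermann-complete if $\Pi$ is open and not weakly passive;
- undecidable if $\Pi$ is not open.

*Proof.* **Upper bounds.** Consider a run from $\mathcal C$ to $\mathcal C'$. Track the agents that start in a state with a finite upper bound in $\mathcal C$, or end in a state with a finite upper bound in $\mathcal C'$. This gives a symbolic path from some $(\ell,v,S)$ to some $(\ell',v',S')$ with
$$|v|\le\|\mathcal C\|+\|\mathcal C'\|,\qquad(\ell,v+\omega S)\in\mathcal C,\qquad(\ell',v'+\omega S')\in\mathcal C'.$$
Conversely, by Lemmas 3 and 1, such a path gives a run between the cubes with finitely many agents if $\Pi$ is copycat. It also does so if $\Pi$ is open and weakly copycat and $\mathcal C'$ has no finite upper bounds.

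Nodes of the path have polynomial size. By Lemma 1, each edge has a witness with at most $c+2|Q|$ untracked agents, which can be guessed in binary. So the path can be guessed in polynomial space, and Savitch's theorem gives both PSPACE bounds.

The Ackermann bound for reachability follows from Lemma 5 and (F1). For coverability, let $N$ be the length bound of Lemma 4. By pruning, it suffices to consider runs with at most $cN+|T|+\|\mathcal C\|$ agents. These can be searched in exponential space in the weakly passive case, and in Ackermannian time in the open case.

**Lower bounds.** With $\mathsf{some}$ alone, the leader can read and write Boolean variables, each stored by one agent. Both problems are therefore PSPACE-hard.

For the other bounds, we represent each counter of a machine by a state, and supply arbitrarily many agents in a state $\mathit{pool}$.

If $\Pi$ is not copycat, implement increments and decrements by $\mathsf{move}$ from and to $\mathit{pool}$. The target cube requires the final control state, with empty counters and empty alarm states. By Lemma 6, it is reachable exactly when the machine reaches its final state with zero counters. This proves Ackermann-hardness by (F1). If $\Pi$ is not passive either, $\mathsf{check}$ implements zero tests, and reachability is undecidable.

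If $\Pi$ is neither copycat nor open, it is not passive, so the last construction applies. Append $\mathsf{zero}(q)$ for every state $q$ that has to be empty. Reaching a leader state, and hence coverability, is then undecidable.

In the two remaining cases, $\Pi$ is open and not weakly copycat. Implement an increment by $\mathsf{take}(\mathit{pool}\to q)$ and a decrement by $\mathsf{take}(q\to\mathit{pool})$. If $\Pi$ is not weakly passive, implement resets by $\mathsf{reset}(q)$. Every run of the machine can be simulated. Conversely, along a run of the network, each counter state holds at most as many agents as the machine's counter after the same instructions. So the machine can perform every decrement that the network performs. The two reach the same control states, and (F1) gives EXPSPACE-hardness without resets and Ackermann-hardness with them. ∎

Since passive models are weakly passive, the theorem allows seven pairs of complexities. All seven occur. In the notation of Example 1, let $\mathsf{spare}$ be the primitive "$a=1$ or $i\ge1$".

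| Primitives besides $\mathsf{some}$ | Cube-coverability | Cube-reachability |
|---|---|---|
| those of RBN, $\mathsf{all}$, $\mathsf{none}$ | PSPACE-complete | PSPACE-complete |
| $\mathsf{spare}$ | PSPACE-complete | Ackermann-complete |
| $\mathsf{spare}$, $\mathsf{all}$ | PSPACE-complete | undecidable |
| $\mathsf{one}$ | EXPSPACE-complete | Ackermann-complete |
| $\mathsf{try}$ | EXPSPACE-complete | undecidable |
| $\mathsf{one}$, $\mathsf{all}$ | Ackermann-complete | undecidable |
| $\mathsf{one}$, $\mathsf{none}$ | undecidable | undecidable |

**Example 3.** Let $\mathsf{noise}$ be "$a=0$ and $i\ne1$". It describes a radio that cannot tell silence from a collision. Coverability is EXPSPACE-complete over $\{\mathsf{some},\mathsf{one},\mathsf{noise}\}$ and over $\{\mathsf{some},\mathsf{try}\}$. In their union no number is solid, since $\mathsf{noise}$ excludes $1$ and $\mathsf{try}$ excludes all others. The empty site of $\mathsf{try}$ then has no safe extension with an entry $\omega$, so coverability is undecidable.

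**Example 4.** Let $\mathsf{split}$ be "$a,i\ge1$ or $a=i=0$". The model $\{\mathsf{some},\mathsf{one},\mathsf{split}\}$ has no solid number, so it is not monotone under adding agents in blocks of any fixed size. It is nevertheless weakly passive, and its coverability problem is EXPSPACE-complete.

## 6 Application 1: Almost-sure coverability

Let $\uparrow\!\mathit{fin}$ be the set of configurations with an agent in the state $\mathit{fin}$. We consider the problem of deciding whether a cube $\mathcal C$ satisfies
$$\mathit{post}^*(\mathcal C)\subseteq\mathit{pre}^*(\uparrow\!\mathit{fin}).$$
As in [7, 3], this says that a random scheduler covers $\mathit{fin}$ with probability one from each configuration of $\mathcal C$, provided agents never leave $\mathit{fin}$.

**Theorem 3.** Almost-sure coverability over $\Pi$ is in EXPSPACE if $\Pi$ is copycat. It is decidable and Ackermann-hard if $\Pi$ is passive and not copycat. Otherwise it is undecidable.

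*Proof.* If $\Pi$ is copycat, the set $\mathit{post}^*(\mathcal C)\setminus\mathit{pre}^*(\uparrow\!\mathit{fin})$ has a doubly exponential threshold by Theorem 1. If it is nonempty, it contains a configuration of doubly exponential size. Steps preserve size, so we can search for one in exponential space.

If $\Pi$ is passive, it is open. By Lemma 4 we can compute the complement of $\mathit{pre}^*(\uparrow\!\mathit{fin})$ as a finite union of cubes, by testing all configurations up to the threshold. Theorem 2 decides whether $\mathcal C$ reaches one of them.

For the lower bounds, take the reachability instances from the proof of Theorem 2. Their target consists of a leader state $\ell_f$ without outgoing rules and a set $Z$ of states that must be empty. Add a sink $\mathit{fin}$, and a helper that can be moved to $\mathit{fin}$ from every leader state except $\ell_f$. At $\ell_f$, allow $\mathsf{some}(z\to\mathit{fin})$ for each $z\in Z$. A reachable configuration cannot cover $\mathit{fin}$ exactly when its leader is in $\ell_f$ and all states of $Z\cup\{\mathit{fin}\}$ are empty. Such a configuration is reachable exactly when the original target is. ∎

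## 7 Application 2: Computational power

A *protocol* is a network with input states $q_1,\dots,q_k$, an initial leader state, a fixed multiset of helpers, and an output in $\{0,1\}$ for each leader state. On input $u\in\mathbb N^k$, it starts with $u_i$ further agents in $q_i$. It *computes* a predicate $\varphi$ if every fair run on input $u$ eventually keeps the output $\varphi(u)$. Here fairness is as in [3], so the requirement is that every reachable bottom strongly connected component has only this output.

RBN compute the predicates definable by counting sets [3]. Rendez-vous gives the Presburger predicates [2], and adding reliable broadcast gives NL, with inputs written in unary [5]. No first-order primitive gives anything strictly between the last two classes.

**Theorem 4.**

1. If $\Pi$ is copycat, its protocols compute exactly the predicates definable by counting sets.
2. If $\Pi$ is passive, its protocols compute only Presburger predicates.
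3. If $\Pi$ is neither, its protocols compute exactly the predicates in NL.

*Proof.* Let $\mathit{St}_b$ be the set of configurations from which only the output $b$ is reachable. If a protocol computes $\varphi$, then $\varphi(u)=b$ exactly when the initial configuration for $u$ reaches $\mathit{St}_b$.

For 1, Theorem 1 shows that $\mathit{St}_b$ and $\mathit{pre}^*(\mathit{St}_b)$ are counting sets. Conversely, let $\varphi$ have threshold $t$. For each $i$, the leader applies $\mathsf{some}(q_i\to q_i')$ and counts these steps up to $t$. It may also move agents back, which resets that count. It remembers the largest count reached for each $i$. In a fair run these values converge to $\min(u,t)$, which determines $\varphi(u)$.

For 2, we use Presburger invariants, following [14]. By Lemma 4, $\mathit{St}_b$ is a counting set. The construction of Lemma 5 therefore gives a VASS $V_b$ that reaches its final state with zero counters, from $u$ in its input counters, exactly when $\varphi(u)=b$.

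Build a VASS that runs $V_0$ backwards from its final configuration, transfers tokens from its input counters to those of a disjoint copy of $V_1$, and then runs $V_1$. It cannot finish with all counters zero, since no input has both values. Take the invariant given by (F3). Restrict it to the moment when $V_1$ starts, with all counters zero except the inputs of $V_1$. This Presburger set contains $\varphi^{-1}(0)$ and avoids $\varphi^{-1}(1)$, so it equals $\varphi^{-1}(0)$.

For 3, configurations take logarithmic space and NL is closed under complement, so every computed predicate is in NL. Conversely, let $\varphi$ be in NL. By the standard simulation of logarithmic space with counters (see [5]), applied to $\varphi$ and its complement, there is a nondeterministic counter machine with two properties. On input $u$, the sum of its counters never exceeds $|u|$. It can reach a halting state $\ell_b$ exactly when $\varphi(u)=b$.

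Simulate this machine with $\mathsf{move}$ and $\mathsf{check}$, using an initially empty pool. Each input agent also remembers its input state, which the simulation ignores. Give $\ell_b$ the output $b$.

Add an initial leader state $\mathit{restart}$. There the leader may use $\mathsf{some}$ to return any agents to their initial states. On leaving, it confirms by $\mathsf{some}$ that every helper is in its initial state. It then runs a new $\mathsf{check}$ on every state of the simulation that should start empty, and starts the machine. The leader may return to $\mathit{restart}$ from every state other than $\ell_0$ and $\ell_1$. From these two it may return only by $\mathsf{some}(z\to z)$ for an alarm state $z$.

A configuration with the leader in $\ell_b$ and all alarm states empty is terminal. Suppose one is reached, and consider the last departure from $\mathit{restart}$. The new checks raised no alarm, so the machine started from its correct initial configuration. By Lemma 6 the simulation was faithful, and hence $b=\varphi(u)$. From every other reachable configuration, the leader can restart and carry out a faithful halting run. So every reachable bottom component is a terminal configuration with the right output. ∎

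Together with Theorem 2, this shows that a model computes some non-Presburger predicate exactly when its cube-reachability problem is undecidable.
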